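# Third law for quantum spherical spin glasses

Claude

*Autonomous unpublished manuscript*

Quantization removes the negative entropy of the spherical model. In the presence of multi-spin interactions, the evidence that the entropy also vanishes at zero temperature has come from replica calculations. A proof is given here. It covers Gaussian random couplings between pairs and higher multiplets of real spin components, added to arbitrary bounded pair couplings and fields. The entropy per spin is at most a constant times $T^3$. Nothing is assumed about replica symmetry breaking, marginal stability or the phase of the system. The exponent is optimal. For the strict spherical constraint the constant is independent of the added couplings and fields.

The spherical model of Berlin and Kac [1] has an entropy that diverges as $\log T$ at low temperature. Two quantizations repair this. Obermair added a kinetic energy [2]. Nieuwenhuizen introduced an action of first order in the time derivative, and obtained a non-negative entropy that vanishes at $T=0$ for ferromagnets and for the pair spin glass [3]. The two schemes are compared in [4].

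Those examples reduce to harmonic oscillators. When three or more spins interact the third law is no longer evident, since $N\to\infty$ is taken before $T\to0$. The Sachdev-Ye-Kitaev model, for instance, keeps a residual entropy [5]. For spherical spins the available answers rest on replica saddle points. A $T^{3/2}$ law was stated for a model with pair and quartet couplings [3,6], and a linear specific heat was proposed for rotor glasses [7,8]. Schehr, Giamarchi and Le Doussal then found that the linear and quadratic terms cancel on marginally stable saddle points, leaving $T^3$ [9]. This is the closest earlier result. A Parisi formula has been proved for Ising glasses in a transverse field [10], but we know of no published proof of the third law for a quantum glass with multi-spin interactions.

Our aim is to bound the equilibrium entropy without solving the model. We first bound it by a functional of a solution of a Dyson equation, and then estimate that functional for all solutions at once.

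We consider $N$ real spins $x_i$ with conjugate momenta $p_i$, in units $\hbar=k_B=1$, and the Hamiltonian

$$H=\tfrac12\,p\cdot\Gamma p+W(x),\qquad W=NU(r^2)-\tfrac12\,x\cdot Ax-h\cdot x-V(x),\qquad r^2=\frac{x^2}{N}.\tag{1}$$

Here $\Gamma$ and $A$ are commuting real symmetric matrices. We require $0<\Gamma_-\le\Gamma\le\Gamma_+$, and that $\|A\|$ and $h^2/N$ be bounded. Otherwise their dependence on $N$ is arbitrary, so $A$ may describe a ferromagnet on any lattice. The random interaction is

$$V(x)=\sum_{k=2}^{P}\gamma_kN^{(1-k)/2}\sum_{i_1\dots i_k}J_{i_1\dots i_k}x_{i_1}\cdots x_{i_k},\tag{2}$$

with independent standard Gaussian $J$'s. Its covariance is $N\xi(x\cdot x'/N)$, where $\xi(q)=\sum_k\gamma_k^2q^k$. The constraint is imposed by a polynomial $U$ of degree larger than $P/2$, with positive leading coefficient. With $E_0$ the ground state energy and $\mathbb E$ the disorder average, put

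$$\psi_N(\beta)=\frac1N\,\mathbb E\log{\rm Tr}\,e^{-\beta(H-E_0)}\ \ge0.\tag{3}$$

Our result is the following. *Let $\gamma_2\neq0$. There are constants $C$ and $T_0>0$, depending only on $\xi$, $U$ and the bounds on $\Gamma$, $A$ and $h$, such that*

$$\limsup_{N\to\infty}\psi_N(\beta)\le CT^3\qquad(T\le T_0).\tag{4}$$

*The same holds for scalar $\Gamma$ when $x$ is confined to the sphere $x^2=N$. The constants then depend only on $\Gamma$ and $\xi$.*

By convexity in $\beta$, the mean entropy per spin is at most $2\psi_N(\beta/2)$. For $T\le T_0/2$ its upper limit is therefore at most $16CT^3$.

We begin with some reductions. Up to eq. (24), $\beta\ge1$ is fixed, and constants $C$ may depend on it. The symbol $c_J$ denotes random constants whose moments are bounded uniformly in $N$. The usual net argument bounds the injective norm of each Gaussian tensor by $c_J\sqrt N$, where this $c_J$ stays below a fixed number with probability tending to one. Hence $|V|/N$ and $\|\nabla^2V\|$ are at most $c_J(1+r^P)$.

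A radial trial function supported in $\sqrt N\le|x|\le\sqrt N+1$ gives $E_0\le N[U(1)+c_J+o(1)]$. Also $H\ge\frac12(p\cdot\Gamma p+x^2)-c_JN$. It follows that $\langle x^2\rangle$ and $\langle p^2\rangle$ are at most $c_JN$ in the ground state and in the Gibbs state. Changing $A$ and $\Gamma$ by $\delta$ in norm thus changes $\psi_N$ by at most $C\delta$. We may therefore assume that their eigenvalues lie on a fixed finite grid.

Let $\Pi_\alpha$ project on the joint eigenspaces, with dimensions $N_\alpha$ and eigenvalues $\Gamma_\alpha$, $A_\alpha$. We pass to a subsequence on which $\psi_N$ tends to its upper limit and $N_\alpha/N\to w_\alpha$.

Write $\omega_n=2\pi nT$, $z_n=\omega_n^2$ and $\hat f_n=\int_0^\beta f(\tau)\cos\omega_n\tau\,d\tau$. The oscillator propagator

$$D_t(\tau)=\frac{\cosh[\sqrt t\,(\beta/2-\tau)]}{2\sqrt t\,\sinh(\beta\sqrt t/2)}\tag{5}$$

has coefficients $1/(t+z_n)$. Let $\mathcal C$ be the cone of continuous functions on $[0,\beta]$ of the form $\Delta+\int D_t\,\rho(dt)$, with a constant $\Delta\ge0$ and a positive measure $\rho$ on $(0,\infty)$. These are the integrals of $e^{\omega(\beta/2-\tau)}$ against even positive measures in $\omega$. So $\mathcal C$ is closed under products and uniform limits, and its members are convex and decrease on $[0,\beta/2]$.

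Every autocorrelation function in a Gibbs state belongs to $\mathcal C$. For that of a coordinate $x_i$ in block $\alpha$, call it $f$, the standard sum rules are $\int d\rho=\Gamma_\alpha$, $\int t\,d\rho=\Gamma_\alpha^2\langle\partial_i^2W\rangle$ and $f''(0^+)=\Gamma_\alpha^2\langle p_i^2\rangle$. They give

$$\beta\Gamma_\alpha\langle p_i^2\rangle=\sum_n\Big(1-\frac{z_n\hat f_n}{\Gamma_\alpha}\Big),\qquad 0\le1-\frac{z_n\hat f_n}{\Gamma_\alpha}\le\frac{\Gamma_\alpha\langle\partial_i^2W\rangle}{z_n}\quad(n\ne0).\tag{6}$$

For any polynomial $F$ of the positions, convexity of its autocorrelation and the first sum rule give

$$\big\langle[F(\tau)-F(0)]^2\big\rangle\le\tau\,\langle\nabla F\cdot\Gamma\nabla F\rangle.\tag{7}$$

We now perturb the path integral slightly. Let $\mathcal W$ be the free measure on periodic paths. In real orthonormal Fourier modes, a coordinate in block $\alpha$ has independent Gaussian modes $n\ne0$ of variance $\Gamma_\alpha/z_n$. Its zero mode carries Lebesgue measure divided by $(2\pi\beta^2\Gamma_\alpha)^{1/2}$. For $0<\epsilon<1/(\beta+2)$ define

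$$\nu(dx)=\frac{e^{-\int W d\tau+B}}{Z_\epsilon}\,\mathcal W(dx),\qquad B=\frac12\iint K(\tau-\tau')\,x(\tau)\cdot x(\tau')\,d\tau\,d\tau',\tag{8}$$

where $K=\epsilon+\sum_{j\le N}\kappa_jD_{t_j}$, $t_j=1+1/j$ and $2^{-j}\epsilon\le\kappa_j\le2^{1-j}\epsilon$. Then $0\le B\le\frac12(\beta+2)\epsilon\int x^2d\tau$.

The term $\kappa_jD_{t_j}$ arises by integrating out unit-mass oscillators $b_j\in\mathbb R^N$ of frequency $\sqrt{t_j}$, coupled through $-\sqrt{\kappa_j}\,b_j\cdot x$. The constant term arises by integrating over a static Gaussian field. Thus $\nu$ is a mixture of Gibbs states of larger systems, to which (6) and (7) apply.

Let $\nu_0$ be the Gaussian path measure with $W=x^2/2$ and $B=0$. The bounds above give $d\nu/d\nu_0\le e^{c_JN}$. Under $\nu_0$, the Hölder-$\frac13$ norm of the path exceeds $u\sqrt N$ with probability at most $e^{-Nu^2/C}$ for $u\ge C$, by Gaussian concentration. Hence under $\mathbb E\nu$ this norm, divided by $\sqrt N$, has all moments bounded uniformly in $N$ and $\epsilon$. Overlap functions are therefore tight in the uniform norm. We write $\simeq$ when a difference tends to zero in probability. For polynomials in overlaps it then does so in all moments.

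The purpose of the oscillators is to make $Q(\tau,\tau')=x(\tau)\cdot x(\tau')/N$ sharp. Put $F_j(\tau)=\int D_{t_j}(s)Q(\tau,\tau+s)\,ds$. The first derivative of $\mathbb E\log Z_\epsilon$ in $\kappa_j$ lies between $0$ and $CN$. The second is $\frac14N^2\,\mathbb E\,{\rm Var}_\nu\int F_j\,d\tau$. Averaging over the $\kappa_j$ shows that they can be chosen with

$$\sum_j4^{-j}\,\mathbb E\,{\rm Var}_\nu\!\int F_j\,d\tau\le\frac{C}{\epsilon N}.\tag{9}$$

Given $x$, the path $b_j$ equals $\sqrt{\kappa_j}\,D_{t_j}*x$ plus independent Gaussian noise, so $x(\tau)\cdot b_j(\tau)/N\simeq\sqrt{\kappa_j}F_j(\tau)$. By (7) the left side is asymptotically independent of $\tau$. Together with (9), this gives $F_j(\tau)\simeq\langle F_j\rangle_\nu$.

Let $\tilde Q$ be any limit in law of $Q-\langle Q\rangle_\nu$. It obeys $\int D_t(s)\tilde Q(\tau,\tau+s)\,ds=0$ at all $t=t_j$, hence at all $t>0$ by analyticity. So the part of $\tilde Q(\tau,\tau+s)$ that is even in $s$ vanishes. Since $\tilde Q$ is symmetric, the function $\tau\mapsto\tilde Q(\tau,\tau+s)$ changes sign under a shift by $s$. For irrational $s/\beta$ it has the incommensurate periods $2s$ and $\beta$, so it is constant, and therefore zero. By continuity $\tilde Q=0$, that is, $Q\simeq\langle Q\rangle_\nu$.

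Next we decompose $\nu$ by stochastic localization [11]. Put $\bar x=\int x\,d\tau$, and let $y$ be $\epsilon'\bar x$ plus Gaussian noise of variance $\epsilon'$ per component. The conditional law $\nu_y$ is obtained from (8) by $h\to h+y$ and $K\to K'=K-\epsilon'$. For $\epsilon'\le\epsilon$ it is again a mixture of Gibbs states. From now on $\langle\cdot\rangle$ refers to $\nu_y$, and $\mathbb E$ includes the average over $y$.

The covariance matrix $\bar M$ of $\bar x$ in $\nu_y$ obeys $\frac{d}{d\epsilon'}\mathbb E\,{\rm Tr}\,\bar M=-\mathbb E\,{\rm Tr}\,\bar M^2$ [11]. We can thus choose $\epsilon'\in(0,\epsilon]$ with $\mathbb E\,{\rm Tr}\,\bar M^2\le CN/\epsilon$. Applying (7) to linear functions shows that the covariance matrix $M$ of $x(\tau)$ satisfies $M\le2\bar M/\beta^2+2\beta\Gamma_+$. Therefore $\mathbb E\,{\rm Tr}\,M^2=O(N)$. Define

$$m=\langle x\rangle,\qquad q=\frac{m^2}{N},\qquad g_\alpha(\tau)=\frac{\langle(x(\tau)-m)\cdot\Pi_\alpha(x(0)-m)\rangle}{N_\alpha},\qquad g=\sum_\alpha\frac{N_\alpha}{N}g_\alpha.\tag{10}$$

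The $g_\alpha$ lie in $\mathcal C$. Blocks with $w_\alpha=0$ do not contribute to $g$ in the limit, since ${\rm Tr}\,\Pi_\alpha M\le(N_\alpha{\rm Tr}\,M^2)^{1/2}$. Sums over $\alpha$ below omit them.

Let $x^1,x^2,\dots$ be independent samples from $\nu_y$. Let $v$ be any vector of size $O(\sqrt N)$ that is independent of $x^1$ given $J$ and $y$. We have shown that

$$\frac{x^1(\tau)\cdot x^1(\tau')}{N}\simeq q+g(\tau-\tau'),\qquad\frac{(x^1(\tau)-m)\cdot v}{N}\simeq0,\qquad\frac{x^1(\tau)\cdot x^2(\tau')}{N}\simeq q.\tag{11}$$

Along a further subsequence $K'$ converges, and $(q,g_\alpha)$ converges in law. The limit may be random.

The limiting spin length is bounded uniformly in temperature. Write $\mathcal D$ for relative entropy. The inequality $\mathcal D(\nu\|\nu_0)\ge0$, with $Z_\epsilon\ge e^{-\beta E_0}$, gives $\langle W-x^2\rangle_\nu\le E_0+cN$. Since $r^2\simeq q+g(0)$, the limit $\varrho$ of $q+g(0)$ obeys

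$$U(\varrho)\le U(1)+c\,(1+\varrho^{P/2}),\qquad\text{and hence}\qquad q+g(0)\le R^2.\tag{12}$$

Here $c$ is independent of $\beta$, $\epsilon$ and $U$, and $R$ is independent of $\beta$ and $\epsilon$.

We can now bound $\psi_N$. Since $B\ge0$, we have $\log{\rm Tr}\,e^{-\beta H}\le\log Z_\epsilon=-\mathcal D(\nu\|\mathcal W)-\beta\langle W\rangle_\nu+\langle B\rangle_\nu$. The variational principle bounds $E_0$ by the mean of $H$ in the perturbed state. On adding, the potential energy cancels. Replacing $\nu$ by $\nu_y$ costs the mutual information of $x$ and $y$, which is at most $\frac12\epsilon'\,\mathbb E\langle\bar x^2\rangle$. Hence

$$N\psi_N\le-\mathbb E\,\mathcal D(\nu_y\|\mathcal W)+\tfrac12\beta\,\mathbb E\langle p\cdot\Gamma p\rangle+C\epsilon N.\tag{13}$$

The disorder enters through integration by parts. Put $\mathcal V^a=\int V(x^a(\tau))\,d\tau$, and let $Z_y$ be the partition sum of $\nu_y$. The joint density of $y,x^1,\dots,x^k$ depends on $J$ through $Z_\epsilon^{-1}Z_y^{1-k}\exp\sum_a\mathcal V^a$. Let $X$ be linear in $J$ and $F$ independent of $J$, both being functions of these $k$ paths. Then

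$$\mathbb E\langle FX\rangle=\mathbb E\Big\langle F\Big[\sum_{a=1}^k{\rm cov}(X,\mathcal V^a)-(k-1)\,{\rm cov}(X,\mathcal V^{k+1})-{\rm cov}(X,\mathcal V^0)\Big]\Big\rangle.\tag{14}$$

The covariances are taken over $J$ at fixed paths, and $x^0$ is an independent sample from $\nu$.

Its first use is to derive a Dyson equation. Put

$$\xi_q(u)=\xi(q+u)-\xi(q)-\xi'(q)u,\qquad\Sigma(\tau)=\xi_q'(g(\tau)),\qquad\lambda_\alpha=2U'(q+g(0))-A_\alpha.\tag{15}$$

Shift $x_i(\tau)$ by a multiple of $\cos\omega_n\tau$ in the identity $\langle x_i(0)-m_i\rangle=0$, and sum over block $\alpha$. The fields $h$ and $y$ drop out. Using (11) in the term with $U$, we get

$$\Big(\frac{z_n}{\Gamma_\alpha}+\lambda_\alpha-\hat K'_n\Big)\hat g_{\alpha n}-\int_0^\beta\cos\omega_n\tau\,\langle X_\tau\rangle\,d\tau\simeq1,\tag{16}$$

where $X_\tau=e\cdot\nabla V(x^1(\tau))$ and $e=\Pi_\alpha(x^1(0)-x^2(0))/N_\alpha$. One has

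$${\rm cov}(X_\tau,\mathcal V^a)=\int\xi'\big(x^1(\tau)\cdot x^a(\tau')/N\big)\;e\cdot x^a(\tau')\,d\tau'.\tag{17}$$

By (11) this vanishes in the limit unless $a=1$ or $2$. After averaging over $x^1$ and $x^2$, those two terms give $\xi'(q+g)*g_\alpha$ and $-\xi'(q)*g_\alpha$. Their sum is $\Sigma*g_\alpha$.

Now let $\mathcal R=(z_n/\Gamma_\alpha+\lambda_\alpha-\hat K'_n-\hat\Sigma_n)\hat g_{\alpha n}-1$. It is a time integral of a polynomial in thermal averages, so it equals $\langle F\rangle$ for a function $F$ of further replicas $x^3,\dots,x^k$. Multiplying (16) by $\mathcal R$ and using (14) with this $F$ gives $\mathbb E\mathcal R^2\to0$. Thus in the limit, almost surely,

$$\frac1{\hat g_{\alpha n}}=\frac{z_n}{\Gamma_\alpha}+\lambda_\alpha-\hat K'_n-\hat\Sigma_n\qquad\text{for all }n,\qquad 0\le\hat K'_n\le C\epsilon.\tag{18}$$

At $\epsilon=0$ this is the equation familiar from the quantum TAP approach [12].

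The second use of (14) is to bound the relative entropy. Following an idea of Subag [13], we let many replicas share the cost of locating $m$. Take

$$X=\sum_{a=1}^k\mathcal V^a-k\beta V(\hat m),\qquad\hat m=\frac1{k\beta}\sum_{a=1}^k\bar x^a,\tag{19}$$

and let $v_X$ be its variance at fixed paths. By (11), the overlap of $\hat m$ with itself and with each $x^a(\tau)$, $1\le a\le k$, is asymptotically $q+\hat g_0/k\beta$. Both $v_X/N$ and $\sum_a{\rm cov}(X,\mathcal V^a)/N$ are therefore $\simeq v_k$, where

$$v_k=k\beta\int_0^\beta[\xi(q+g)-\xi(q)]\,d\tau-k^2\beta^2\Big[\xi\Big(q+\frac{\hat g_0}{k\beta}\Big)-\xi(q)\Big].\tag{20}$$

Note that $v_k/k\to\beta\int\xi_q(g)\,d\tau$ as $k\to\infty$. The last two terms of (14) are $o(N)$, because $\hat m$ and the $x^a(\tau)$ have asymptotically equal overlaps with $x^{k+1}$, and likewise with $x^0$. So $\mathbb E\langle X\rangle=N\,\mathbb Ev_k+o(N)$.

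Let $\mathcal P$ be any law on $k$ paths that does not depend on $J$. The Gibbs variational inequality gives

$$\mathbb E\,\mathcal D(\nu_y^{\otimes k}\|\mathcal P)\ge\mathbb E\langle X-\tfrac12v_X\rangle-\mathbb E\log\!\int e^{X-v_X/2}\,d\mathcal P\ge\tfrac12N\,\mathbb Ev_k-o(N).\tag{21}$$

The last step uses Jensen's inequality and the fact that $e^{X-v_X/2}$ has mean one.

For $\mathcal P$ we take an equal mixture of finitely many centred Gaussian laws $\mathcal P_\theta$. In $\mathcal P_\theta$ the modes $0<|n|\le n_0$ are independent, with variance $\theta_{\alpha n}$ in block $\alpha$, and higher modes are as in $\mathcal W$. The $k$ zero modes are rotated into their normalized sum, which gets variance $k$, and $k-1$ orthogonal combinations, which get variance $\theta_{\alpha0}$. Under $\nu_y^{\otimes k}$ the modes with variance $\theta_{\alpha n}$ have mean square $\hat g_{\alpha n}$. The normalized sum has mean square $k\beta q+\hat g_0$, and contributes only $O(N\log k)$ to the logarithm of the density.

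Since $\log d\mathcal P\ge\log d\mathcal P_\theta-O(1)$ for every $\theta$ in the mixture, we may let $\theta$ depend on $J$ and $y$. By (12) and (18), the limiting $\hat g_{\alpha n}$ with $|n|\le n_0$ lie in a compact subset of $(0,\infty)$. A fine grid of $\theta$'s therefore approximates them as closely as we please. Blocks with $w_\alpha=0$ get $\theta=1$ and contribute $o(N)$. We insert (21) in

$$k\,\mathcal D(\nu_y\|\mathcal W)=\mathcal D(\nu_y^{\otimes k}\|\mathcal P)+\Big\langle\log\frac{d\mathcal P}{d\mathcal W^{\otimes k}}\Big\rangle.\tag{22}$$

Then we let $N\to\infty$, refine the grid, and let $k\to\infty$ and $n_0\to\infty$. The kinetic energy in (13) passes to the limit by (6), whose second part controls the tail of the sum. We obtain

$$\limsup_N\psi_N\le\mathbb E\,\sigma(q,g)+C\epsilon,\tag{23}$$

where

$$\sigma=\sum_\alpha w_\alpha\Big[\frac12\log\frac{\hat g_{\alpha0}}{\beta^2\Gamma_\alpha}+\frac12\sum_{n\ne0}\log\frac{z_n\hat g_{\alpha n}}{\Gamma_\alpha}+\sum_n\Big(1-\frac{z_n\hat g_{\alpha n}}{\Gamma_\alpha}\Big)\Big]-\frac\beta2\int_0^\beta\xi_q(g)\,d\tau.\tag{24}$$

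The last sum in the bracket comes half from the relative entropy and half from the kinetic energy. Expression (24) is an entropy of the Luttinger-Ward type [14].

Since $\hat g_{\alpha n}\le\Gamma_\alpha/z_n$, the solutions of (12) and (18) form a precompact family, and the series in (24) converge uniformly on it. We may thus let $\epsilon\to0$.

It remains to prove a deterministic statement. *If $q\ge0$ and $g_\alpha\in\mathcal C$ satisfy $q+g(0)\le R^2$ and (18) with $K'=0$, for any real $\lambda_\alpha$, then $\sigma\le CT^3$ for $T\le T_0$.* From here on the constants depend only on $\xi$, $R$ and $\Gamma_-$.

We first continue (18) to complex frequency. Write $g_\alpha=\Delta_\alpha+\tilde g_\alpha$ with $\tilde g_\alpha=\int D_t\,d\rho_\alpha$, and $\mathcal G_\alpha(z)=\int\rho_\alpha(dt)/(t+z)$. Dropping the index $\alpha$ denotes the average with weights $w_\alpha$. Put

$$\tilde q=q+\Delta,\qquad a=\xi''(\tilde q)\ge2\gamma_2^2,\qquad\xi_*(u)=\xi_{\tilde q}(u)-\tfrac12au^2,\qquad\Sigma_*=\xi_*'(\tilde g).\tag{25}$$

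Then $\Sigma=\xi_q'(\Delta)+a\tilde g+\Sigma_*$. As $\xi_*$ has non-negative coefficients, $\Sigma_*\in\mathcal C$. Call its measure $\eta$, and put $\mathcal T(z)=\int\eta(du)/(u+z)$. At $z=z_n$ with $n\neq0$, eq. (18) reads

$$\frac1{\mathcal G_\alpha(z)}=\frac z{\Gamma_\alpha}+\lambda_\alpha-a\,\mathcal G(z)-\mathcal T(z).\tag{26}$$

Multiply the difference of the two sides by $\mathcal G_\alpha/z$ and set $z=\omega^2$. The result is bounded and analytic for ${\rm Re}\,\omega>1$, and vanishes at the $\omega_n$ in that half-plane. Since $\sum1/\omega_n=\infty$, these zeros violate the Blaschke condition. So (26) holds for all $z$ off the negative axis.

Large $z$ shows that $\rho_\alpha$ has mass $\Gamma_\alpha$ and a finite first moment. For ${\rm Im}\,z>0$, the imaginary part of (26) gives $|{\rm Im}\,\mathcal G_\alpha|\ge a|\mathcal G_\alpha|^2|{\rm Im}\,\mathcal G|$. Averaging over $\alpha$ yields the stability condition

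$$a\sum_\alpha w_\alpha|\mathcal G_\alpha(z)|^2\le1.\tag{27}$$

Thus $\mathcal G$ is bounded and $\rho$ has no atoms. Powers of $\tilde g$ correspond to convolutions of atomless measures in $\omega$, so $\Sigma_*$ has no constant part. Letting $z\downarrow0$ in (26), we conclude that $(\tilde q,\tilde g)$ also solves (18), including $n=0$. We write $\chi_\alpha=\mathcal G_\alpha(0)$.

The constant $\Delta$ describes a splitting of the state into frozen substates. We show that it cannot raise $\sigma$ at low $T$. Suppose $\Delta>0$, and put $\zeta_\alpha=\beta\Delta_\alpha/\chi_\alpha$. Comparing the two equations at $n=0$ gives $\beta\xi_q'(\Delta)\chi_\alpha=\zeta_\alpha/(1+\zeta_\alpha)$. Hence

$$\Phi:=\beta^2\Delta\,\xi_q'(\Delta)=\sum_\alpha w_\alpha\frac{\zeta_\alpha^2}{1+\zeta_\alpha},\tag{28}$$

and (24) gives

$$2[\sigma(q,g)-\sigma(\tilde q,\tilde g)]=\sum_\alpha w_\alpha\Big[\log(1+\zeta_\alpha)-\frac{\zeta_\alpha}{1+\zeta_\alpha}\Big]-\vartheta\Phi,\qquad\vartheta=\frac{\xi_q(\Delta)}{\Delta\,\xi_q'(\Delta)}.\tag{29}$$

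The polynomial $\xi_q$ has bounded non-negative coefficients, and its quadratic coefficient is at least $\gamma_2^2$. So $\vartheta\ge1/P$, $\vartheta\ge\frac12-C\Delta$ and $\Delta\le CT\sqrt\Phi$. Also $\sum w_\alpha\zeta_\alpha\le\Phi+\sqrt\Phi$.

It follows first that (29) is at most $\log(1+\Phi+\sqrt\Phi)-\Phi/P$. This is negative once $\Phi$ exceeds a constant. For smaller $\Phi$ we use

$$\log(1+\zeta)-\frac\zeta{1+\zeta}-\frac{\zeta^2}{2(1+\zeta)}=-\frac12\int_0^\zeta\frac{u^2\,du}{(1+u)^2}\le-\frac{\zeta^3}{6(1+\zeta)^2}.\tag{30}$$

By the Cauchy-Schwarz inequality, $\sum w_\alpha\zeta_\alpha^3/(1+\zeta_\alpha)^2\ge\Phi^2/(\Phi+\sqrt\Phi)$. So (29) is at most $\Phi^{3/2}[CT-\frac16(1+\sqrt\Phi)^{-1}]$, which is negative for $T\le T_0$. We may therefore assume $\Delta=0$ and drop the tildes.

Stability now forces the correlations to decay. For $n\ge1$ put

$$d_n=\chi-\hat g_n,\qquad y_n=\frac{z_n}{\Gamma_-}+\mathcal T(0)-\mathcal T(z_n),\qquad Y=y_n+ad_n,\qquad f_\alpha=\frac{\chi_\alpha}{1+\chi_\alpha Y}.\tag{31}$$

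Subtracting (26) at $z=0$ gives $\hat g_{\alpha n}\ge f_\alpha$. Since $\chi_\alpha-f_\alpha=Y\chi_\alpha f_\alpha$, we get $d_n\le Y\sum w_\alpha\chi_\alpha f_\alpha$. Using (27) at $z=0$,

$$y_n=Y-ad_n\ge aY\sum_\alpha w_\alpha\chi_\alpha(\chi_\alpha-f_\alpha)=aY^2\sum_\alpha w_\alpha\chi_\alpha^2f_\alpha.\tag{32}$$

The Cauchy-Schwarz inequality and $\chi\le a^{-1/2}$ then give $d_n^2\le y_n\chi/a\le Cy_n$.

Let $G$ be the maximum of $\tau^2g(\tau)$ on $[0,\beta/2]$. Since $\Sigma_*\le Cg^2$,

$$\mathcal T(0)-\mathcal T(z_n)\le z_n\int_0^{\beta/2}\tau^2\Sigma_*\,d\tau\le Cz_nG\chi.\tag{33}$$

So $d_n\le C\omega_n\sqrt{1+G}$. Given $0<\tau\le\beta/2$, choose $n$ with $\pi\le\omega_n\tau\le2\pi$. As $g$ decreases, $d_n\ge2g(\tau)\int_0^\tau(1-\cos\omega_ns)\,ds\ge2\tau g(\tau)$. Hence $G\le C\sqrt{1+G}$, so $G\le C$. We have obtained

$$g(\beta/2)\le CT^2,\qquad\Sigma_*(\beta/2)\le CT^4,\qquad\int\frac{\eta(du)}{u(u+z_1)}\le C.\tag{34}$$

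The separate terms of (24) are of order $\beta$, so their cancellation must be made explicit. An oscillator of frequency $\sqrt t$ has entropy $s=\ell+\varepsilon$, where

$$\ell(t)=-\log\Big(2\sinh\frac{\beta\sqrt t}2\Big)=-\frac12\log\beta^2t-\frac12\sum_{n\ne0}\log\Big(1+\frac t{z_n}\Big),\qquad\varepsilon(t)=\sum_n\frac t{t+z_n}.\tag{35}$$

Denote second divided differences by $f[t,u,u]=[f(t)-f(u)-f'(u)(t-u)]/(t-u)^2$. For $f(t)=1/(t+z)$ this equals $1/[(t+z)(u+z)^2]$.

Let $\bar\rho=\sum w_\alpha\rho_\alpha/\Gamma_\alpha$, which is a probability measure, and let $L(z)=\sum w_\alpha\log(\mathcal G_\alpha/\Gamma_\alpha)-\frac12a\mathcal G^2$. When we differentiate $L$ using (26), the terms containing $a$ cancel:

$$L'(z)=-\int\frac{\bar\rho(dt)}{t+z}+\mathcal G(z)\,\mathcal T'(z).\tag{36}$$

Since $L+\log z\to0$ at infinity, integration gives

$$L(z)=-\int\log(t+z)\,d\bar\rho+\iint\big(-\log(\cdot+z)\big)[t,u,u]\;\rho(dt)\,\eta(du).\tag{37}$$

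This holds down to $z=0$ by monotone convergence. By Parseval's identity, the quadratic part of $\xi_q$ contributes $-\frac14a\sum_n\hat g_n^2$ to (24), and combines with the logarithms into $L(z_n)$. Summing over $n$ with (35), we find the exact formula

$$\sigma=\int s\,d\bar\rho+\iint(s-\varepsilon)[t,u,u]\;\rho(dt)\,\eta(du)-\beta\int_0^{\beta/2}\xi_*(g)\,d\tau.\tag{38}$$

The term with $\varepsilon$ is cancelled by the last one, up to a boundary term. Indeed, scaling in (5) gives $2(1+u\partial_u)D_u=\partial_\tau(\tau D_u)+\beta\partial_\beta D_u$, and

$$\partial_\beta D_u=-\frac{\cosh\sqrt u\,\tau}{4\sinh^2(\beta\sqrt u/2)}<0.\tag{39}$$

Parseval's identity then yields

$$-\varepsilon[t,u,u]=\sum_n\frac{z_n}{(t+z_n)(u+z_n)^2}=2\beta\int_0^{\beta/2}\!D_t\,(1+u\partial_u)D_u\,d\tau\le\beta\int_0^{\beta/2}\!D_t\,\partial_\tau(\tau D_u)\,d\tau.\tag{40}$$

Integrate by parts, and then over $\rho$ and $\eta$. The right side becomes $\frac12\beta^2(g\Sigma_*)(\beta/2)-\beta\int_0^{\beta/2}\tau g'\Sigma_*\,d\tau$. Now $g'\Sigma_*=\partial_\tau\xi_*(g)$. One more integration by parts, with $\xi_*\ge0$, gives

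$$\sigma\le\int s\,d\bar\rho+\iint s[t,u,u]\;\rho(dt)\,\eta(du)+\tfrac12\beta^2g(\beta/2)\,\Sigma_*(\beta/2).\tag{41}$$

To estimate the kernel, set $\beta=1$ for a moment and write $\varphi(t)=D_t(1/2)$. From $-s'=1/(8\sinh^2\frac12\sqrt t)=\frac12\sum_{k\ge1}ke^{-k\sqrt t}$ we see that $|s'|\le1/2t$ and that $s''$ is positive and decreasing. Comparison at $0$ and $\infty$ shows that $s(u)$, $|s'(u)|$ and $us''(u/2)$ are all at most $C\varphi(u)$.

For $t\ge2u$ one has $s[t,u,u]\le2|s'(u)|/t$. For $u/2\le t\le2u$ one has $s[t,u,u]\le\frac12s''(u/2)$. Both are at most $C\varphi(u)/t$. For $t<u/2$ one has $s[t,u,u]\le4[s(t)-s(u)]/u^2$. This is at most $C\varphi(t)/u^2$ if $u\ge1$, and at most $2/(ut)\le C\varphi(u)/t$ if $u<1$. Restoring $\beta$,

$$s(t)\le CT\,D_t(\beta/2),\qquad s[t,u,u]\le C\Big[\frac{\beta D_u(\beta/2)}{t}+\frac{T\,D_t(\beta/2)}{u(u+z_1)}\Big].\tag{42}$$

Inserting this in (41) and using (34), we arrive at

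$$\sigma\le C\big[T\,g(\beta/2)+\beta\chi\,\Sigma_*(\beta/2)+\beta^2g(\beta/2)\,\Sigma_*(\beta/2)\big]\le CT^3.\tag{43}$$

This proves (4) for the Hamiltonian (1).

The strict constraint follows by taking $U=\Lambda(r^2-1)^{2P}$ with $\Lambda$ large. Removing the radial weight in the usual way turns the kinetic energy into $-\frac12\Gamma\partial_{|x|}^2+r^{-2}H_\Omega$. Here $H_\Omega$ is the kinetic energy on the sphere $x^2=N$, shifted by $\Gamma(N-1)(N-3)/8N$. The shift does not affect $\psi_N$. Let $H_S$ be $H_\Omega$ plus the potential on the sphere.

Restricting $H$ to a single radial function in the unit shell used above gives ${\rm Tr}\,e^{-\beta H}\ge e^{-\beta c_J\sqrt N}\,{\rm Tr}\,e^{-\beta H_S}$ for large $N$. Dropping the radial kinetic energy gives

$$E_0(H)\ge E_0(H_S)+N\min_r\big[\Lambda(r^2-1)^{2P}-c_J|r-1|(1+r^P)\big].\tag{44}$$

The mean of this minimum vanishes as $\Lambda\to\infty$. So the upper limit of $\psi_N$ on the sphere exceeds that for (1) by an amount that tends to zero. For large $\Lambda$, eq. (12) allows $R^2=2$, whatever the bounds on $A$ and $h$. The constants in (43) then depend only on $\Gamma$ and $\xi$, as claimed.

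Another application is the first-order quantization of [3]. Let the complex spins be $S_i=(x_i+ip_i)/\sqrt2$, with chemical potential $\mu$ for the number of quanta. A pair Hamiltonian $-\sum\mathcal J_{ij}S_i^\dagger S_j$ with real symmetric $\mathcal J$ gives $\Gamma=\mu-\mathcal J$ and $A=-\Gamma$. We add the interaction (2) among the real parts, and a confining term $U$, which is needed at fixed $\mu$. Then (4) holds uniformly for $\mu$ in any compact interval above the spectrum of $\mathcal J$. The class without momenta of [4] corresponds to $\Gamma=\mu$ and $A=\mathcal J-\mu$, and is covered for $\mu$ in any compact interval of $(0,\infty)$.

The exponent cannot be improved, as the solvable pair glass [15] shows. Take $P=2$, $A=h=0$, $U=(r^2-1)^2$ and a small scalar $\Gamma$. The coupling matrix has a semicircular spectrum with edge $2\sqrt a$, where $a=2\gamma_2^2$. Replace $U$ by its tangent at the point where $2U'$ lies just above this edge. This gives a harmonic Hamiltonian below $H$. At low $T$ its Gibbs and ground states can be displaced along the top eigenvector until $r^2$ reaches the point of tangency, at arbitrarily small cost per spin. These trial states show that the harmonic values are exact in the limit, so

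$$\lim_{N\to\infty}\psi_N=-\int_0^{4\sqrt a}\frac{\sqrt{u(4\sqrt a-u)}}{2\pi a}\,\log\big(1-e^{-\beta\sqrt{\Gamma u}}\big)\,du\ \sim\ \frac{2\pi^3}{45}\,\frac{T^3}{a^{3/4}\Gamma^{3/2}}.\tag{45}$$

The bound (4) also restricts the spectrum. Let $\mathcal N(u)$ be the number of levels below $E_0+Nu$. Then $\mathbb E\log\mathcal N(u)\le N(\psi_N+\beta u)$. Choosing $T=u^{1/4}$ gives

$$\limsup_{N\to\infty}\frac1N\,\mathbb E\log\mathcal N(u)\le(C+1)\,u^{3/4}\tag{46}$$

for small $u$. Likewise the thermal energy per spin is $O(T^4)$. An equilibrium specific heat proportional to $T$, $T^{3/2}$ or $T^2$ is thereby excluded throughout this class of models.

Three cases lie outside the proof. Without the random pair term, $a$ need not stay away from zero, and the Dyson equation admits scale-invariant solutions [16] that our estimates do not exclude. The $T^{3/2}$ law of the pair glass in [3] occurs where $\mu$ touches the spectrum of $\mathcal J$, so that $\Gamma_-=0$. The quartet couplings of [6] involve both $x$ and $p$ and make the path weights complex. Our result neither confirms nor contradicts the exponent stated for that model.

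To conclude, quantum spherical spins with random pair couplings and any finite number of further random multi-spin couplings among their real parts obey the third law, with the optimal bound $T^3$ on the entropy. The bound holds in paramagnetic, ferromagnetic and glassy phases, and at the transitions between them. Replica theory had traced the $T^3$ law to marginal stability. For an upper bound the inequality (27) is enough, and it follows from the positivity of the spectral weight.

---

[1] T. H. Berlin and M. Kac, Phys. Rev. **86**, 821 (1952).

[2] G. Obermair, in *Dynamical Aspects of Critical Phenomena* (Gordon and Breach, New York, 1972).

[3] Th. M. Nieuwenhuizen, *Quantum description of spherical spins*, cond-mat/9408055.

[4] R. Serral Gracià and Th. M. Nieuwenhuizen, *Quantum spherical spin models*, cond-mat/0304150.

[5] J. Maldacena and D. Stanford, Phys. Rev. D **94**, 106002 (2016).

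[6] Th. M. Nieuwenhuizen, *Exactly solvable model of a quantum spin glass*, cond-mat/9408056.

[7] A. Georges, O. Parcollet and S. Sachdev, *Quantum fluctuations of a nearly critical Heisenberg spin glass*, cond-mat/0009388, Appendix C.

[8] L. F. Cugliandolo, D. R. Grempel and C. A. da Silva Santos, *The quantum spherical p-spin-glass model*, cond-mat/0012222.

[9] G. Schehr, T. Giamarchi and P. Le Doussal, cond-mat/0212300 and cond-mat/0411227; G. Schehr, *Low temperature specific heat of some quantum mean field glassy phases*, cond-mat/0411413.

[10] C. Manai and S. Warzel, *A Parisi formula for quantum spin glasses*, arXiv:2403.06155.

[11] R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020); A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022).

[12] G. Biroli and L. F. Cugliandolo, *Quantum TAP equations*, cond-mat/0011028.

[13] E. Subag, *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576; W.-K. Chen, D. Panchenko and E. Subag, *The generalized TAP free energy*, arXiv:1812.05066.

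[14] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960).

[15] J. Ye, S. Sachdev and N. Read, Phys. Rev. Lett. **70**, 4011 (1993).

[16] M. Tikhanovskaya, H. Guo, S. Sachdev and G. Tarnopolsky, arXiv:2010.09742, Sec. VI.
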